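\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\def\U{\mathrm U}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\e{\mathfrak e}
\def\ov{\overline}
\def\wh{\widehat}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\begin{center}
\bf\Large
Separation of spectra for $L^2$ on $\U(p,q)$\\ by parabolic descent
\end{center}
\begin{center}
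Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We give a short proof of Neretin's formula for the projectors onto the $q+1$
series in $L^2(\U(p,q))$, $p\ge q$. The formula is a combination of distributions
$J_0,\dots,J_q$, one for each Cartan subgroup. Passing to a Levi subgroup, we show that,
up to a common factor, $J_k$ acts on the $r$-th series as the scalar $(-1)^k\binom rk$.
The binomial theorem then gives the projectors. The argument also corrects a sign in the
original formula.}

\section{The formula for the projectors}

\punct{The Gelfand--Gindikin problem.}
The representations occurring in $L^2$ on a real reductive group fall into finitely many
series, indexed by the conjugacy classes of Cartan subgroups. Each series spans a closed
subspace that is invariant under left and right shifts. In 1977 Gelfand and Gindikin \cite{GG}
asked for an explicit description of these subspaces and gave one for $\mathrm{SL}(2,\R)$.

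\punct{Earlier work.}
a) Olshanski \cite{Ols} isolated holomorphic discrete series by means of Hardy spaces.
Gindikin \cite{Gin} and Molchanov \cite{Mol} separated the series on hyperboloids.
A survey is given in \cite{Ner-after}.

\smallskip

b) For $\U(p,q)$ the projectors were found by Neretin \cite[Theorem 1]{Ner}; see
\cite{Ner-GL} for a counterpart on $\mathrm{GL}(n,\C)/\mathrm{GL}(n,\R)$. He sums the
characters of a series against the Plancherel measure. This requires Hirai's \cite{Hir}
expressions for the characters on all Cartan subgroups, Hirai's theorem on the cancellation
of boundary terms between different Cartan subgroups, and a justification of several
rearrangements of iterated sums and integrals.

\smallskip

c) The opposite problem, to expand orbital integrals in characters, was studied by
Harish-Chandra, Sally--Warner and Herb, see \cite{Herb}, \cite{HS}. It is well known that
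such expansions are triangular with respect to the order on Cartan subgroups. Our proof
goes in this direction, and its main tool is Harish-Chandra's descent to a Levi subgroup.

\punct{The group and its series.}
Let $G=\U(p,q)$, where $p\ge q\ge0$, and let $n=p+q$. Fix a Haar measure on $G$. Choose $q$
mutually orthogonal hyperbolic planes in $\C^n$, with isotropic bases $v_\gamma$, $v'_\gamma$.
For $0\le k\le q$ let $P_k=L_kN_k$ be the stabilizer of the flag
$\langle v_1\rangle\subset\dots\subset\langle v_1,\dots,v_k\rangle$. Its Levi factor is
$$
L_k=G_k\times\cC^k,\qquad G_k\simeq\U(p-k,q-k),\qquad \cC:=\C/2\pi i\Z .
$$
Here $G_k$ acts on the orthogonal complement of the first $k$ planes, and the coordinate
$z_\gamma=t_\gamma+i\theta_\gamma$ of $z\in\cC^k$ multiplies $v_\gamma$, $v'_\gamma$ by
$e^{z_\gamma}$, $e^{-\ov z_\gamma}$. We give $\cC^k$ the measure
$dz=\prod dt_\gamma\,d\theta_\gamma$. Its characters are
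$$
E_\nu(z)=\prod_{\gamma=1}^k e^{i(m_\gamma\theta_\gamma+\rho_\gamma t_\gamma)},
\qquad \nu=(m,\rho)\in\wh\cC^{\,k}:=\Z^k\times\R^k,
$$
and $\int d\nu$ stands for $\sum_m\int d\rho$.

The {\it $r$-th series} consists of the representations unitarily induced from
representations $\tau\otimes E_\nu$ of $L_r$, where $\tau$ belongs to the discrete series
of $G_r$. Let $\Pi_r$ be the orthogonal projector onto the corresponding part of $L^2(G)$.

\punct{Aim of the paper.}
We prove Neretin's formula for $\Pi_r$ without the three ingredients listed in 1.2.b.
As in \cite{Ner}, the Plancherel formula is taken as known, but we use only its statement.
The other inputs are three standard properties of orbital integrals. The finer
decompositions of \cite[Section 4]{Ner} are not considered here.

\punct{Cartan subgroups and Vandermonde products.}
Let $B_k$ be the diagonal subgroup of $G_k\simeq\U(p-k,q-k)$, with entries
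$e^{i\phi_1},\dots,e^{i\phi_{p-k}}$, $e^{i\psi_1},\dots,e^{i\psi_{q-k}}$ and measure
$d\phi\,d\psi$. The groups $H_k=B_k\times\cC^k$ represent the conjugacy classes of Cartan
subgroups of $G$. An element $h\in H_k$ has eigenvalues $e^{x_1},\dots,e^{x_n}$, where
$$
x=(i\phi_1,\dots,i\phi_{p-k},\ i\psi_1,\dots,i\psi_{q-k},\
z_1,-\ov z_1,\dots,z_k,-\ov z_k).
$$
Let $X=(X_1,\dots,X_n)$ be the vector fields dual to these coordinates, that is,
$$
\frac{\partial}{i\partial\phi_\alpha},\qquad
\frac{\partial}{i\partial\psi_\beta},\qquad
\frac12\Bigl(\pm\frac{\partial}{\partial t_\gamma}+\frac{\partial}{i\partial\theta_\gamma}\Bigr).
$$
For a list $y$ of any length put $\Delta(y)=\prod_{j<l}(y_j-y_l)$. We write
$\Delta(h)=\Delta(e^{x_1},\dots,e^{x_n})$ and $\Delta_k(\partial)=\Delta(X)$.

\punct{Orbital integrals.}\label{ss:orbital}
For $f\in C_c^\infty(G)$ and regular $h\in H_k$ (this means $\Delta(h)\ne0$) put
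$$
I_kf(h)=\int_{G/H_k}f(yhy^{-1})\,dy,\qquad
\Xi_kf(h)=\prod_{\gamma=1}^k\sgn t_\gamma\cdot\ov{\Delta(h)}\,I_kf(h),
$$
where $dy$ is the quotient measure. By a theorem of Harish-Chandra,
$\Delta_k(\partial)\Xi_kf$ extends continuously to $H_k$, see \cite[\S8.5.1]{War}.
This function contains two Vandermonde products, so it does not depend on the numbering of the
eigenvalues and is the same as in \cite{Ner}. It is odd in each $t_\gamma$. Indeed, the
reflection $t_\gamma\mapsto-t_\gamma$ is a conjugation in $G$, so it preserves $I_kf$, and it
changes the signs of $\sgn t_\gamma$, $\Delta(h)$ and $\Delta_k(\partial)$.

\punct{The statement.}
Write $\lla\cdot,\cdot\rra$ for the pairing of functions with distributions. Put
$$
\cK(z)=\coth(t/2)\,\delta(\theta)+\tanh(t/2)\,\delta(\theta-\pi),\qquad
\omega_k=\frac1{(p-k)!\,(q-k)!\,k!\,2^k},
$$
and
\begin{multline}
J_k(f)=(-1)^{n(n-1)/2+pq}\,2^{n-2k}\pi^{n-k}\omega_k\times\\ \times
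\Bigl\langle\!\!\Bigl\langle\Delta_k(\partial)\Xi_kf,\
\prod_{\alpha=1}^{p-k}\delta(\phi_\alpha)\prod_{\beta=1}^{q-k}\delta(\psi_\beta)
\prod_{\gamma=1}^k\cK(z_\gamma)\Bigr\rangle\!\!\Bigr\rangle .
\label{eq:J}
\end{multline}
We shall see that the restriction of $\Delta_k(\partial)\Xi_kf$ to $\phi=\psi=0$ is smooth
and compactly supported. Being odd, it cancels the poles of $\coth(t_\gamma/2)$.

\begin{theorem}[Neretin]
Let $M>0$ be the constant in the Plancherel formula \eqref{eq:plancherel}. For $0\le r\le q$
and $f\in C_c^\infty(G)$ we have $\Pi_rf(h)=\lla f(gh),\Theta_r(g)\rra$, where $\Theta_r$ is
the invariant distribution given by
\begin{equation}
M\,\lla f,\Theta_r\rra=(-1)^r\sum_{k=r}^q\binom kr J_k(f).
\label{eq:main}
\end{equation}
\end{theorem}

{\sc Remark.} The arXiv text \cite{Ner} has $(-1)^{qr+r(r-1)/2}$ in place of $(-1)^r$, and an
unspecified constant $M_*$ in place of $M$. So \eqref{eq:main} is the formula printed there, with
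$$
M_*=\varepsilon_rM,\qquad \varepsilon_r=(-1)^{r(q-r)+r(r-1)/2}.
$$
For $q=1$ there is no difference. For $q\ge2$ we have $\varepsilon_2=-\varepsilon_0$, so the
sign must be corrected if one constant is to serve for all $r$. The origin of
$\varepsilon_r$ is explained in Subsect.~\ref{ss:plancherel}.

\punct{Plan.}
Section 2 states the classical results that we use. Section 3 contains the proof.

\section{The Plancherel formula and orbital integrals.\\ Preliminaries}

The statements of this section hold for all $p\ge q\ge0$, so they apply to the groups $G_k$
as well. The trivial group $\U(0,0)$ is given mass 1.

\punct{Signatures.}
A discrete series representation $\tau$ of $G_r$ has infinitesimal character
$\bigl(c_j-\frac{n-2r-1}2\bigr)_j$, where $c=c(\tau)$ is a list of integers
$c_1>\dots>c_{n-2r}$. For $\nu\in\wh\cC^{\,r}$ put
$$
s(\nu)=(d_1,\ov d_1,\dots,d_r,\ov d_r),\qquad d_\gamma=\tfrac12(m_\gamma+i\rho_\gamma).
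$$
These are the eigenvalues of the last $2r$ fields $X_j$ on $E_\nu$. We label the $r$-th
series with the help of a unitary character $\chi_r$ of $L_r$:
$$
\chi_r(g,z)=(\det g)^r\prod_{\gamma=1}^re^{i(n-1)\theta_\gamma},\qquad
T_{\tau,\nu}=\Ind_{P_r}^G\bigl(\chi_r^{-1}\cdot(\tau\otimes E_\nu)\bigr).
$$
Then the infinitesimal character of $T_{\tau,\nu}$ is obtained by subtracting $\frac{n-1}2$
from each entry of the list $(c(\tau),s(\nu))$. This list is called the {\it signature}.

\punct{The Plancherel formula}\label{ss:plancherel}
(Hirai \cite[Theorem 3]{Hir}; Harish-Chandra \cite{HC76} for general groups). Put
$\e(\nu)=\prod_\gamma\e_{m_\gamma}(\rho_\gamma)$, where
$$
\e_m(\rho)=-\tfrac i2\coth\tfrac{\pi\rho}2\quad\text{for even $m$},\qquad
\e_m(\rho)=-\tfrac i2\tanh\tfrac{\pi\rho}2\quad\text{for odd $m$}.
$$
There is a constant $M>0$ such that for all $f\in C_c^\infty(G)$
\begin{equation}
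Mf(e)=\sum_{r=0}^qZ_r(f),
\label{eq:plancherel}
\end{equation}
where
\begin{equation}
Z_r(f)=\frac1{2^rr!}\sum_\tau\int_{\wh\cC^{\,r}}
\tr T_{\tau,\nu}(f)\ \Delta\bigl(c(\tau),s(\nu)\bigr)\,\e(\nu)\,d\nu
\label{eq:Z}
\end{equation}
and $\tau$ runs over the discrete series of $G_r$.

The factor $1/(2^rr!)$ appears because we integrate over $\R^r$ rather than over the chamber
$\rho_1>\dots>\rho_r>0$. With our order of the entries of the signature, the density
$\Delta\cdot\e$ is nonnegative, as a Plancherel density must be. The order in
\cite[Subsect.~2.2]{Ner} differs from ours by a permutation of sign $\varepsilon_r$.

The expression \eqref{eq:Z} converges absolutely, even with the trace norm in place of the trace.
For a convolution of two test functions this follows from the Cauchy--Schwarz inequality, and
every test function is a finite sum of such convolutions \cite{DM}.

\punct{The limit formula}
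(Harish-Chandra \cite{HC57}, \cite{HC66}; see also \cite[Chapter XI]{Kna}). On the compact
Cartan subgroup $H_0$,
\begin{equation}
(-1)^{pq}\,\frac{(2\pi)^n}{p!\,q!}\ \lim_{h\to e}\Delta(-X)\,\Xi_0f(h)=Mf(e),
\label{eq:limit}
\end{equation}
with the same $M$ as in \eqref{eq:plancherel}.

\smallskip

{\sc Remark.} The formula is often quoted with an unspecified constant. The value above is
Harish-Chandra's formula for formal degrees, and we recall from \cite{HC66} how it is found.
The limit formula holds on the Schwartz space. Take
$f(g)=\ov{\langle\tau(g)\xi,\xi\rangle}$, where $\tau$ is in the discrete series of $G$ and
$\xi$ is a unit vector that is finite under $\U(p)\times\U(q)$. By \eqref{eq:Z} the formal degree is
$\Delta(c)/M$. Hence $(2\pi)^nI_0f=M\Delta(c)^{-1}\,\ov{\mathrm{ch}_\tau}$, where
$\mathrm{ch}_\tau$ is the character. On $H_0$ we have
$\Delta(h)\,\mathrm{ch}_\tau(h)=(-1)^{pq}\sum_\sigma\sgn\sigma\,e^{\langle\sigma c,x\rangle}$,
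with $\sigma$ running over a coset of $S_p\times S_q$ in $S_n$. Each of the $p!\,q!$ terms
contributes $(-1)^{pq}(2\pi)^{-n}M$ to the limit, while $f(e)=1$.

\punct{Bi-invariant differential operators}
(Harish-Chandra; see \cite[Chapters VIII, XI]{Kna}). For every symmetric polynomial $S$ in
$n$ variables there is a bi-invariant differential operator $D_S$ on $G$ such that
\begin{equation}
\Xi_0(D_Sf)=S(-X)\,\Xi_0f,\qquad
T_{\tau,\nu}(D_Sf)=S\bigl(c(\tau),s(\nu)\bigr)\,T_{\tau,\nu}(f).
\label{eq:center}
\end{equation}
The first identity holds at regular points of $H_0$. The operator $D_S$ corresponds under the
Harish-Chandra isomorphism to $S\bigl(\frac{n-1}2-y_1,\dots,\frac{n-1}2-y_n\bigr)$.

\punct{Descent}
(Harish-Chandra; see \cite[Chapters X, XI]{Kna}). Fix a Haar measure on $G_k$, and hence on $L_k$.
Let $K$ be a maximal compact subgroup of $G$. Normalize the measures on $K$ and $N_k$ so that
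$dg=d\kappa\,d\eta\,dl$ for $g=\kappa\eta l\in KN_kL_k$. The formula
$$
f^{(k)}(l)=\bigl|\det\Ad(l)|_{\mathfrak n_k}\bigr|^{1/2}
\int_K\int_{N_k}f(\kappa l\eta\kappa^{-1})\,d\eta\,d\kappa
$$
defines a continuous map $C_c^\infty(G)\to C_c^\infty(L_k)$. For a unitary representation
$\sigma$ of $L_k$ of finite length,
\begin{equation}
\tr\bigl(\Ind_{P_k}^G\sigma\bigr)(f)=\tr\sigma(f^{(k)}).
\label{eq:descent-char}
\end{equation}
For regular $h=(b,z)\in B_k\times\cC^k$,
\begin{equation}
|\Delta(h)|\,I_kf(h)=|\Delta(b)|\int_{G_k/B_k}f^{(k)}(yby^{-1},z)\,dy,
\label{eq:descent-orb}
\end{equation}
where $\Delta(b)$ is formed from the $n-2k$ eigenvalues of $b$.

\section{Calculation of the projectors}

\punct{Reduction to a triangular system.}
Let $f,f_1\in C_c^\infty(G)$ and $f_2(g)=\int f(gh)\ov{f_1(h)}\,dh$. Then
$T(f_2)=T(f)T(f_1)^*$ for every unitary representation $T$. So, by the definition of $\Pi_r$,
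we have $\langle\Pi_rf,f_1\rangle=M^{-1}Z_r(f_2)$. Fubini's theorem gives
$$
\Pi_rf(h)=M^{-1}Z_r\bigl(f(\,\cdot\,h)\bigr).
$$
It remains to identify $Z_r$ with the right-hand side of \eqref{eq:main}. We shall prove the
inverse relation.

\begin{proposition}\label{pr}
For $0\le k\le q$, formula \eqref{eq:J} defines a distribution on $G$, and
\begin{equation}
J_k=(-1)^k\sum_{r=k}^q\binom rk Z_r .
\label{eq:triangular}
\end{equation}
\end{proposition}

\punct{Two elementary lemmas.}
The first lemma finds the phase that is lost in \eqref{eq:descent-orb}.

\begin{lemma}\label{l:phase}
For regular $h=(b,z)\in H_k$, the ratio $\Delta(h)/\Delta(b)$ is a positive multiple of
$(-1)^{kn}\chi_k(h)\prod_\gamma\sgn t_\gamma$.
\end{lemma}

{\sc Proof.} We use the identity
$$
(e^y-e^{z_\gamma})(e^y-e^{-\ov z_\gamma})
=2e^{y+i\theta_\gamma}\bigl[\cosh(y-i\theta_\gamma)-\cosh t_\gamma\bigr].
$$
If $e^y$ is an eigenvalue of $b$, the bracket is negative. So for a given $\gamma$ these factors
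have total phase $(-1)^n\det b\cdot e^{i(n-2k)\theta_\gamma}$. For $y=z_{\gamma'}$ and
$y=-\ov z_{\gamma'}$ the brackets are complex conjugate, so each pair $\gamma'<\gamma$ contributes
the phase $e^{2i(\theta_{\gamma'}+\theta_\gamma)}$. The remaining factors of the ratio are
$e^{z_\gamma}-e^{-\ov z_\gamma}=2e^{i\theta_\gamma}\sinh t_\gamma$. Altogether
$e^{i\theta_\gamma}$ occurs with exponent $(n-2k)+2(k-1)+1=n-1$.
\hfill$\square$

\smallskip

The second lemma is a classical Fourier transform, which is also used in \cite{Hir} and \cite{Ner}.

\begin{lemma}\label{l:fourier}
Let $v\in C_c^\infty(\cC^k)$ be odd in each $t_\gamma$, and let $\wh v(\nu)=\int vE_\nu\,dz$. Then
$$
\pi^k\,\lla v,\ \textstyle\prod_\gamma\cK(z_\gamma)\rra
=\displaystyle\int_{\wh\cC^{\,k}}\wh v(\nu)\,\e(\nu)\,d\nu .
$$
\end{lemma}

{\sc Proof.} The function $\wh v$ is of Schwartz class and odd in each $\rho_\gamma$. Thus both sides
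converge absolutely, and the variables can be treated one at a time. So let $k=1$. Put
$v_\pm(t)=v(t)\pm v(t+i\pi)$ and $\wh v_\pm(\rho)=\int v_\pm(t)e^{i\rho t}\,dt$. The sum of
$\wh v(m,\rho)$ over even $m$ is $\pi\wh v_+(\rho)$, and over odd $m$ it is $\pi\wh v_-(\rho)$.
Since $\coth\frac t2$ and $\tanh\frac t2$ equal $\coth t\pm1/\sinh t$, the claim reads
$$
\int_\R\Bigl(v_+\coth t+\frac{v_-}{\sinh t}\Bigr)dt
=-\frac i2\int_\R\Bigl(\wh v_+\coth\frac{\pi\rho}2+\wh v_-\tanh\frac{\pi\rho}2\Bigr)d\rho .
$$
For real $j\ne0$, and by continuity for $j=0$, Parseval's identity gives
$$
\int_\R v_\pm(t)\,\sgn t\ e^{-|jt|}\,dt
=-\frac i\pi\int_\R\wh v_\pm(\rho)\,\frac{\rho\,d\rho}{\rho^2+j^2}.
$$
Sum this over even $j\in\Z$ for $v_+$ and over odd $j\in\Z$ for $v_-$, using dominated
convergence. On the left we get the geometric series for $\coth t$ and $1/\sinh t$. On the
right we get the partial fraction expansions of $\frac\pi2\coth\frac{\pi\rho}2$ and
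$\frac\pi2\tanh\frac{\pi\rho}2$.
\hfill$\square$

\punct{Proof of Proposition \ref{pr}.}
Fix $k$ and $f$. A prime marks objects attached to the group $G_k$. For functions on
$L_k=G_k\times\cC^k$, the operators $\Xi_0'$ and $D'_S$ act in the first variable. Write
$X=(X',Y)$, where $Y$ consists of the $2k$ fields on $\cC^k$.

\smallskip

{\sc Step 1. Passage to $L_k$.} Put $u=\chi_k^{-1}f^{(k)}$. By \eqref{eq:descent-orb} and
Lemma \ref{l:phase},
$$
\Xi_kf=(-1)^{kn}\,\Xi_0'u .
$$
For $a\in\C^{n-2k}$ and $y\in\C^{2k}$ we have
$$
\Delta(a,y)=\Delta(a)R(a,y),\qquad R(a,y)=\Delta(y)\prod_{j,l}(a_j-y_l).
$$
The polynomial $R$ is symmetric in $a$. Write it as a finite sum $\sum_jS_j(a)R_j(y)$ with
symmetric $S_j$, and set
$$
w=\sum_jD'_{S_j}R_j(-Y)\,u\ \in C_c^\infty(L_k).
$$
The fields $Y$ commute with $\Xi_0'$, since a regular orbital integral of a test function is an
integral over a compact set. Hence the first identity in \eqref{eq:center} shows that at regular
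points
\begin{equation}
\Delta(-X)\,\Xi_kf=(-1)^{kn}\,\Delta(-X')\,\Xi_0'w .
\label{eq:step1}
\end{equation}

{\sc Step 2. The limit formula on $G_k$.} Let $b\to e$ in \eqref{eq:step1} and apply
\eqref{eq:limit} to $w(\cdot,z)$. Since $(p-k)(q-k)+kn\equiv pq+k\pmod 2$, we obtain
$$
(-1)^{pq}\frac{(2\pi)^{n-2k}}{(p-k)!\,(q-k)!}\,\bigl(\Delta(-X)\Xi_kf\bigr)(e,z)
=(-1)^kM'\,w(e,z).
$$
This holds for generic $z$, and by continuity for all $z$. So the left-hand side is a test function
on $\cC^k$ depending continuously on $f$. By Subsect.~\ref{ss:orbital} it is odd in each $t_\gamma$.
Thus $J_k$ is a well-defined distribution. As
$\Delta(-X)=(-1)^{n(n-1)/2}\Delta_k(\partial)$, formula \eqref{eq:J} and Lemma \ref{l:fourier} give
\begin{equation}
\begin{split}
J_k(f)&=\frac{(-1)^k}{2^kk!}\,\pi^k\,\lla M'w(e,\cdot),\ \textstyle\prod_\gamma\cK(z_\gamma)\rra\\
&=\frac{(-1)^k}{2^kk!}\int_{\wh\cC^{\,k}}M'w_\nu(e)\,\e(\nu)\,d\nu,
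\end{split}
\label{eq:step2}
\end{equation}
where $w_\nu(g)=\int w(g,z)E_\nu(z)\,dz$ is a test function on $G_k$.

\smallskip

{\sc Step 3. The Plancherel formula on $G_k$.} We expand $M'w_\nu(e)$ by \eqref{eq:plancherel}.
The representations of $G_k$ that occur are $T'=T'_{\tau,\nu'}$, where $k\le r\le q$, $\tau$ is in the
discrete series of $G_r$, and $\nu'\in\wh\cC^{\,r-k}$. Let $a=(c(\tau),s(\nu'))$ be the signature
of $T'$. The Fourier transform on $\cC^k$ turns $-Y$ into $s(\nu)$. Therefore the second identity in
\eqref{eq:center} gives
$$
\tr T'(w_\nu)=R\bigl(a,s(\nu)\bigr)\,
\tr\bigl(\chi_k^{-1}\cdot(T'\otimes E_\nu)\bigr)(f^{(k)}).
$$
The element $(g,z_{k+1},\dots,z_r)$ of $G_r\times\cC^{r-k}\subset G_k$ has determinant
$\det g\prod_{\gamma>k}e^{2i\theta_\gamma}$, so $\chi_k\,\chi'_{r-k}=\chi_r$ on $L_r$. By induction
in stages, $\chi_k^{-1}\cdot(T'\otimes E_\nu)$ induces $T_{\tau,(\nu,\nu')}$. Now
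\eqref{eq:descent-char} and the definition of $R$ yield
$$
\tr T'(w_\nu)\,\Delta(a)=\tr T_{\tau,(\nu,\nu')}(f)\ \Delta\bigl(c(\tau),s(\nu,\nu')\bigr).
$$
Here we used that permuting the pairs $(d_\gamma,\ov d_\gamma)$ does not change $\Delta$. Thus
\eqref{eq:step2} becomes
\begin{multline*}
J_k(f)=(-1)^k\sum_{r=k}^q\frac1{2^kk!\cdot2^{r-k}(r-k)!}\times\\ \times
\int_{\wh\cC^{\,k}}\sum_\tau\int_{\wh\cC^{\,r-k}}
\tr T_{\tau,(\nu,\nu')}(f)\ \Delta\bigl(c(\tau),s(\nu,\nu')\bigr)\,\e(\nu)\,\e(\nu')\,d\nu'\,d\nu .
\end{multline*}
The second line is the absolutely convergent expression in \eqref{eq:Z}, so it equals
$2^rr!\,Z_r(f)$. This proves \eqref{eq:triangular}.
\hfill$\square$

\punct{End of the proof of Theorem 1.}
For an indeterminate $\lambda$, Proposition \ref{pr} gives
$$
\sum_{k=0}^q(1-\lambda)^kJ_k
=\sum_{r=0}^qZ_r\sum_{k=0}^r\binom rk(\lambda-1)^k=\sum_{r=0}^q\lambda^rZ_r .
$$
Comparing the coefficients of $\lambda^r$, we get $Z_r=(-1)^r\sum_{k\ge r}\binom krJ_k$, as required.
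\hfill$\square$

\smallskip

{\sc Remark.} Proposition \ref{pr} also gives a meaning to the individual terms of Neretin's
formula. Let $\cN=\sum_rr\,\Pi_r$. The distribution $(-1)^kJ_k/M$ determines the bounded
nonnegative operator $\binom{\cN}k$. In particular, every $\Pi_r$ is a polynomial in the single
convolution operator determined by $J_1$.

\end{document}
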